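# Stale and Coarse Feedback Suffices: Broadcast Channels with More Users than Antennas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the broadcast channel with $M$ transmit antennas and $K>M$ users when channel feedback is late or inaccurate. With completely stale feedback, the general scheme of Maddah-Ali and Tse saturates at $(M-1)/\ln M$ degrees of freedom (DoF) as $K\to\infty$, while their outer bound tends to $M$. We prove that the outer bound is asymptotically tight, uniformly in $M$: the sum DoF is $K/(K/M+\mathcal H_M+c)$ with $|c|\le1$, where $\mathcal H_M$ is the harmonic number. The limit $M$ persists when the feedback has error variance $\mathrm{SNR}^{-\beta}$, for any $\beta>0$. We determine the order of convergence for two antennas, for instantaneous feedback, and for all $\beta<1/(M-1)$. The entropy inequality behind our converse also shows that the X channel with delayed feedback has exactly $6/5$ DoF, which was known only for linear schemes.

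## 1. Introduction

Chen and Elia [1] ask how the DoF depend on the quality and timeliness of channel state information at the transmitter (CSIT). They treat two users. We study the same question when there are more users than the transmitter can separate spatially.

### 1.1 Model

A transmitter with $M$ antennas and average power $P$ sends independent messages $W_1,\dots,W_K$ to $K$ users with $N$ antennas each:
$$y_{k,t}=G_{k,t}x_t+z_{k,t}.$$
All entries of $G_{k,t}$ and $z_{k,t}$ are i.i.d. $\mathcal{CN}(0,1)$. We use two standard feedback models.

* **Delayed CSIT.** At time $t$ the transmitter knows all channels up to time $t-1$.
* **Feedback of quality $(\alpha,\beta)$**, where $0\le\alpha\le\beta\le1$, as in [1]. The transmitter receives an estimate $\bar G_{k,t}$ before slot $t$ and an estimate $\hat G_{k,t}$ after it. The matrices $\bar G$, $\hat G-\bar G$ and $G-\hat G$ are independent. Their entries are i.i.d. Gaussian with variances $1-P^{-\alpha}$, $P^{-\alpha}-P^{-\beta}$ and $P^{-\beta}$, respectively.

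As in [1, 2], receivers know all channels and estimates when they decode. The sum DoF is $D=\limsup_{P\to\infty}C_{\rm sum}(P)/\log P$. Logarithms are binary, and $\mathcal H_r=1+\frac12+\dots+\frac1r$.

### 1.2 Previous results

**Delayed CSIT.** Put $m=M/N$ and $T=\sum_{k=1}^K1/\min(k,m)$. Maddah-Ali and Tse [2, Theorem 2] for $N=1$, and Vaze and Varanasi [3, Theorem 1] in general, proved
$$D\le NK/T. \tag{1}$$
This is tight if $M\le N$, if $M\ge NK$, if $K=2$, or if $K=3$ and $M\le2N$ [2, 3, 4]. Further three-user results appear in [5]. For $N=1$ and general $K>M$, the scheme of [2, Theorem 4] achieves a value that increases to $(M-1)/\ln M$ as $K\to\infty$, whereas (1) tends to $M$. To our knowledge this gap of order $\ln M$ has remained open.

**Imperfect feedback** ($N=1$). For $K=M$ and $\alpha=\beta$, rate splitting achieves $1+(M-1)\beta$, and Davoodi and Jafar proved this optimal [7, 8]. For $K\le M$, imperfect current CSIT combined with perfect delayed CSIT is solved in [6]. The case $K>M$ is studied in [9] when the extra users give no feedback.

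**Distributed transmitters.** With delayed CSIT, the two-user single-antenna X channel achieves $6/5$ DoF [10]. Lashgari, Avestimehr and Suh [11] proved this optimal among linear schemes. They also proved the linear bound $9/7$ for the three-user interference channel. For arbitrary codes the known bounds were the perfect-CSIT values, $4/3$ and $3/2$.

### 1.3 New results

**Theorem 1 (stale feedback).** *Let $N<M\le NK$ and $q=\lceil m\rceil-1$. With delayed CSIT,*
$$D\ \ge\ \frac{MK}{K+q\mathcal H_q+qm/(q+1)}\ >\ \frac{NK}{T+2}. \tag{2}$$
*In particular, for single-antenna users,*
$$\frac{K}{K/M+\mathcal H_M+1}\ <\ D\ \le\ \frac{K}{K/M+\mathcal H_M-1}.$$

Since $T\ge\mathcal H_K$, the ratio of the bounds (1) and (2) tends to $1$ as $K\to\infty$, uniformly in $M$ and $N$. For fixed $M$ and $N$ we get $M-D=\Theta(1/K)$, so stale CSIT asymptotically attains the perfect-CSIT value $M$. For $N=1$, $D/M\to1$ exactly when $K/(M\ln M)\to\infty$.

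| $(M,K)$, with $N=1$ | Scheme of [2] | Theorem 1 | Outer bound (1) |
|---|---|---|---|
| $(4,100)$ | 2.16 | 3.68 | 3.84 |
| $(16,1000)$ | 5.41 | 15.02 | 15.42 |
| $(64,1000)$ | 15.15 | 47.02 | 51.63 |

**Theorem 2 (coarse feedback).** *Let $N=1$ and $K\ge M\ge2$, and let the feedback have quality $(\alpha,\beta)$ with $0<\beta<1$. Put $L=\lceil1/\beta\rceil$ and $\theta=1-(L-1)\beta$. There is a constant $C=C(M,\beta)$ such that*
$$\frac{(M-1)\theta}{4L^2}\,K^{-1/(L-1)}\ \le\ M-D\ \le\ C\,K^{-1/L}. \tag{3}$$
*If $M\theta\le1+(M-1)\alpha$, then*
$$M-D=\Theta\big(K^{-1/(L-1)}\big). \tag{4}$$

Without feedback, $D=1$ for every $K$. Theorem 2 says that any positive quality exponent gives $D\to M$, even with no current CSIT. In particular, $1+(M-1)\beta$ is not optimal for large $K$.

Because $0<\theta\le1/L\le\beta$, the condition for (4) holds when $\alpha=\beta$. It also holds for every $\alpha$ when $\beta<1/(M-1)$, which covers all $\beta$ if $M=2$. In that range the exponent depends on the quality of the feedback and not on its timeliness.

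**Theorem 3 (distributed transmitters).** *With single antennas, i.i.d. Rayleigh fading, delayed CSIT and arbitrary codes, the two-user X channel has exactly $6/5$ DoF, and the three-user interference channel has at most $9/7$ DoF.*

We do not determine the exact DoF for each finite $K$, or the exponent in Theorem 2 when the condition for (4) fails. Our schemes need very long blocks, whose length grows with $P$.

### 1.4 The main idea

Take $M=2$ and $N=1$. In a slot assigned to user $j$, send a fresh vector $x_j\in\mathbb C^2$. After many slots, the transmitter can look back and select one slot per user with the following property: each user $k$ had almost the same channel $g_k$ in all $K-1$ selected slots belonging to other users.

The transmitter then broadcasts $u=\sum_jx_j$ in two slots. User $k$ forms $g_ku$, subtracts what it overheard, and obtains $g_kx_k$. Its own slot provides a second equation. Thus $2K$ symbols are delivered in $K+2$ slots.

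Matching fading states is the idea of ergodic interference alignment [13]. Kang and Choi [14] paired states retrospectively in the interference channel. Our multistage step is modelled on the higher-order symbols of [2], and Section 4.2 uses the quantize-and-multicast technique of [15, 1]. The collision count in Lemma 3 is inspired by aligned image sets [7] and by Kaufman's proof of the projection theorem [16]. The final accounting in Section 7 follows the linear argument of [11].

## 2. Conventions for the schemes

The schemes have a size parameter $n$. We let $n\to\infty$ first and then $P\to\infty$. They use common randomness, which can be fixed afterwards, and power $O(P)$, which does not affect the DoF.

**Labels.** Let $Q_{k,t}$ be $\hat G_{k,t}$ rounded to a grid of mesh $P^{-\beta/2}$. For delayed CSIT take $\hat G=G$ and $\beta=1$. Then
$$\mathbb E\|G_{k,t}-Q_{k,t}\|^2=O(P^{-\beta}).$$
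The tuples $Q_t=(Q_{1,t},\dots,Q_{K,t})$ are i.i.d. Their law $\mu$ is a product law on a countable set. Hence replacing some components by fresh independent samples preserves $\mu$. We call this *resampling*.

A random list of labelled items is *$(c,\lambda)$-regular*, for a probability law $\lambda$, if two limits hold in probability. Its length divided by $n$ tends to $c$, and for each $b$ the number of items labelled $b$, divided by $n$, tends to $c\lambda(b)$. Attaching fresh i.i.d. marks to the items gives a regular list with the product law.

**Lemma 1 (matching).** *Given a fixed number of $(c,\lambda)$-regular lists, one can form a $(c,\lambda)$-regular list of disjoint tuples, each consisting of one item from every list, all with the same label. The number of unmatched items is $o(n)$ in probability.*

*Proof.* For each label $b$, form as many tuples as the smallest of its counts allows. This number divided by $n$ tends to $c\lambda(b)$. Now sum over a finite set of labels of $\lambda$-mass arbitrarily close to $1$. ∎

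**From estimates to rates.** Let $\Omega$ consist of all channels, estimates and common randomness. All matchings are functions of $\Omega$. Given $\Omega$, the data vectors are independent and Gaussian.

In our schemes a receiver reconstructs a data vector by boundedly many linear operations. Each slot and each list item enters boundedly many reconstructions. Call a reconstruction *bad* if either of the following holds:

* it needs an unmatched item;
* one of the quantities $\|G\|$, $\|Q\|$, $P^{\beta/2}\|G-Q\|$ involved, or the norm of a required inverse, exceeds a constant $C_1$.

The matrices we invert are Gaussian, or converge in law to Gaussian matrices as $P\to\infty$. So for any $\varepsilon>0$ we can choose $C_1$, independent of $P$, such that the expected fraction of bad reconstructions is eventually below $\varepsilon$.

We say that a quantity is known *up to noise $\rho$* if, outside bad reconstructions, its mean square error given $\Omega$ is $O(\rho)$.

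Suppose the data vectors $x_1,\dots,x_\Lambda\in\mathbb C^d$ have covariance determinants at least $P^a$, and are known from $y$ up to noise $P^b$, where $a\ge db$. Independence and the Gaussian maximum-entropy bound give
$$I(x_1,\dots,x_\Lambda;y\mid\Omega)\ge\sum_iI(x_i;y\mid\Omega)\ge(1-\varepsilon)\Lambda(a-db)\log P-O_\varepsilon(\Lambda).\tag{5}$$
Regard one run of the scheme as one use of a memoryless channel, and apply independent Gaussian outer codes across runs. By (5), each data vector carries $a-db$ DoF as $\varepsilon\to0$. The same holds for multicast codewords and for successive decoding, with previously decoded data included in $y$.

## 3. Proof of Theorem 1

An *item of order $r$* is a vector $u\in\mathbb C^M$ known to the transmitter, together with a label $(Q^1,\dots,Q^r)$. Each such $u$ will be a signed sum of boundedly many data vectors. The item is *resolved* when every user $k$ knows $Q^1_ku,\dots,Q^r_ku$ up to noise $1$.

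If $u$ is transmitted in slot $t$, then user $k$ learns $Q_{k,t}u$ up to noise $1$. Indeed, $u$ has power $O(P)$ and the channel mismatch has variance $O(P^{-1})$.

### 3.1 Merging the demands of all users

Give each user $j$ a set of $n$ slots. In each of them send a fresh data vector with law $\mathcal{CN}(0,PI_M)$.

Then perform the following operation $q$ times, with independent resampling each time.

1. Label each slot $t$ of user $j$ by $Q_t$ with its $j$th component resampled. This gives $K$ lists, each $(1,\mu)$-regular.
2. Match the lists by Lemma 1.
3. For each matched tuple, with data vectors $x_1,\dots,x_K$ and common label $Q$, create the order-one item $u=\sum_jx_j$ with label $Q$.

The resulting list $\mathcal L_1$ is $(q,\mu)$-regular and has at most $qn$ items.

Suppose such an item is resolved. For $j\ne k$, the $k$th component of the label of $x_j$ was not resampled, so user $k$ overheard $Q_kx_j$. It can therefore compute
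$$Q_kx_k=Q_ku-\sum_{j\ne k}Q_kx_j$$
up to noise $1$. Here $Q_k$ is the fresh sample attached to $x_k$.

Together with its direct observation, user $k$ obtains $(q+1)N\ge M$ equations in $x_k$ with independent coefficient rows. Inverting $M$ of them gives $x_k$ up to noise $1$. By (5), resolving $\mathcal L_1$ delivers $Mn$ symbols to every user.

### 3.2 Resolving the items

**Lemma 2.** *Let $\mathcal L_r$ be a $(q/r,\mu^{\otimes r})$-regular list of at most $qn/r$ items of order $r$. Using at most $qn/r$ slots, the transmitter can create a $(q/(r+1),\mu^{\otimes(r+1)})$-regular list $\mathcal L_{r+1}$ of at most $qn/(r+1)$ items of order $r+1$. Resolving $\mathcal L_{r+1}$ resolves all but $o(n)$ items of $\mathcal L_r$.*

*Proof.* Transmit each item of $\mathcal L_r$ in its own slot $t$. Choose a fresh uniform position $i\in\{0,\dots,r\}$ and insert $Q_t$ into the item's label at that position. Sorting the items by $i$ gives $r+1$ lists, each $\big(\frac{q}{r(r+1)},\mu^{\otimes(r+1)}\big)$-regular. Match them.

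A matched tuple consists of vectors $u_0,\dots,u_r$ with a common label $(Q^0,\dots,Q^r)$. The vector $u_i$ was transmitted over $Q^i$, and its old label consists of the $Q^j$ with $j\ne i$.

Put the $r$ differences $u_i-u_0$, for $1\le i\le r$, into $\mathcal L_{r+1}$, each with label $(Q^0,\dots,Q^r)$. Since $r+1$ items are replaced by $r$, the new list has the stated size and regularity.

Suppose these differences are resolved. For all $i,j,k$,
$$Q^j_ku_i=Q^j_ku_j+Q^j_k(u_i-u_0)-Q^j_k(u_j-u_0).$$
User $k$ received the first term on the right and knows the other two. Hence $u_0,\dots,u_r$ are resolved. ∎

Apply Lemma 2 for $r=1,\dots,q$. Then broadcast the vectors of $\mathcal L_{q+1}$ by sending $N$ coordinates per slot from $N$ antennas. Every user inverts its $N\times N$ channel and learns these vectors up to noise $1$. This resolves $\mathcal L_{q+1}$ in at most $qnm/(q+1)+1$ slots.

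In total, $MKn$ symbols are delivered in at most
$$n\Big(K+q\mathcal H_q+\frac{qm}{q+1}\Big)+1$$
slots. This proves the first inequality in (2). Since $q<m\le K$, we have $T=\mathcal H_q+(K-q)/m$. Therefore
$$\frac{NK}{D}\le\frac Km+\frac qm\mathcal H_q+\frac q{q+1}\le T+\frac qm+\frac q{q+1}<T+2.$$
For $N=1$ we have $T=K/M+\mathcal H_M-1$, and the upper bound is (1). ∎

## 4. Achievability in Theorem 2

Feedback of quality $\beta$ lets a receiver cancel overheard signals only across a power ratio $P^\beta$. We therefore split the signal into power layers, and let nested groups of users decode successive layers.

### 4.1 A tree of multicast layers

Take a complete $\kappa$-ary tree of depth $\ell$, and attach a user, or a cluster of users, to each leaf. Choose exponents
$$1=\gamma_0>\gamma_1>\dots>\gamma_\ell\ge0,\qquad\gamma_{i-1}-\gamma_i\le\beta.$$
Each non-root node has its own codeword, which all users below it will decode.

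Give each leaf $n$ slots, so that there are $\Lambda=\kappa^\ell n$ slots in all. In a slot of a given leaf, send
$$x^{(1)}+\dots+x^{(\ell)},\qquad x^{(i)}\sim\mathcal{CN}(0,P^{\gamma_{i-1}}I_M),$$
where $x^{(i)}$ is a fresh data vector of that leaf's ancestor at depth $i$.

For each $i$ and each node $v$ at depth $i-1$, perform the following operation $M-1$ times independently.

1. For each child $c$ of $v$, label every slot $t$ below $c$ by $Q_t$ with the rows of all users below $c$ resampled.
2. Match these $\kappa$ lists by Lemma 1.
3. For each matched tuple, broadcast the sum of its $\kappa$ layer-$i$ vectors, using $M$ additional slots.

Consider a user $k$ below a child $c$ of $v$. Suppose it has decoded the codewords of its ancestors at depths less than $i$. In every slot $t$ below $v$, it can remove layers $1,\dots,i-1$ exactly, because it knows its true channel.

The weaker layers have power $O(P^{\gamma_i})$. Replacing the true channel by $Q_{k,t}$ in layer $i$ causes an error of power $O(P^{\gamma_{i-1}-\beta})$, which is also $O(P^{\gamma_i})$. Thus user $k$ knows $Q_{k,t}x^{(i)}$ up to noise $P^{\gamma_i}$ in every slot below $v$.

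The subtraction in Section 3.1 now gives it $M-1$ further equations for each data vector of $c$, with independent rows and the same noise level. By (5), each layer-$i$ vector carries $M(\gamma_{i-1}-\gamma_i)$ DoF to all users below $c$. This completes the induction on $i$.

Split each node's message equally among the leaves below it. Every leaf then receives $M(1-\gamma_\ell)$ DoF per slot that it owns, and all users at that leaf decode this share. Each layer produces at most $(M-1)\Lambda/\kappa$ sums, so the total time is at most
$$\Lambda\big(1+\ell M(M-1)/\kappa\big).\tag{6}$$
The argument is unchanged if a further independent signal of power $O(P^{\gamma_\ell})$ is added in the original $\Lambda$ slots.

Now take one user per leaf, $\ell=L$, $\gamma_i=\max(1-i\beta,0)$ and $\kappa=\lfloor K^{1/L}\rfloor$. Then
$$D\ge\frac{M}{1+LM(M-1)/\kappa},$$
which proves the right-hand inequality in (3).

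### 4.2 Saving one level

Assume $M\theta\le1+(M-1)\alpha$. Take $\ell=L-1$ and $\gamma_i=1-i\beta$, so that $\gamma_\ell=\theta$. Put a cluster of $M$ users at each leaf, with $\kappa=\lfloor(K/M)^{1/(L-1)}\rfloor$. Let $\eta=\max(\theta-\alpha,0)$. The assumption gives
$$(M-1)\eta\le1-\theta.\tag{7}$$

In each slot of a cluster, add a bottom layer $\sum_{j=1}^Mw_j$, where $j$ indexes the members of the cluster and
$$w_j=v_js_j+w_j',\qquad s_j\sim\mathcal{CN}(0,P^\theta),\quad w'_j\sim\mathcal{CN}(0,P^\eta I_M).$$
Here $(s_j,w'_j)$ is private data of member $j$. The unit vector $v_j$ satisfies $\bar G_kv_j=0$ for the other $M-1$ members $k$.

For $k\ne j$, the scalar $Q_kw_j$ has variance $O(P^\eta)$. After rounding to the unit grid it has entropy at most $\eta\log P+O(1)$.

The transmitter compresses these $M(M-1)$ rounded values per slot across one outer codeword. It sends the result to the cluster inside that cluster's share of the tree messages of the next outer codeword. By (7) the share is large enough. (To leave slack for the $\varepsilon$ losses, omit the bottom layer in an arbitrarily small fraction of slots.) The last outer codeword has no bottom layer, which costs nothing over a long sequence of codewords.

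Member $j$ removes the tree layers. It then subtracts the rounded values of $Q_jw_i$, for $i\ne j$, from its observation. Since $\theta\le\beta$, this gives $Q_jw_j$ up to noise $1$. It also has $Q_kw_j$ for all other members $k$, so it knows $w_j$ up to noise $1$.

The covariance determinant of $w_j$ is at least $P^{\theta+(M-1)\eta}$. By (5), the net DoF delivered per original slot is
$$M(1-\theta)-M(M-1)\eta+M\big(\theta+(M-1)\eta\big)=M.$$
With (6), this gives $M-D=O(1/\kappa)=O(K^{-1/(L-1)})$.

## 5. An entropy inequality

For $v\in\mathbb C^d=\mathbb R^{2d}$ and an integer $s\ge0$, let $[v]_s$ be the dyadic cube of side $2^s$ containing $v$. For sequences write $[v]_S=([v_t]_{S_t})_t$ and $|S|=\sum_tS_t$. A constant subscript applies to every $t$. Note that $[v]_S$ determines $S$.

The next lemma finds a data-dependent scale $S$ with the following meaning. A random projection reveals the whole input vector down to scale $S$, and has full entropy below that scale.

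**Lemma 3.** *Let $\phi=(\phi_1,\dots,\phi_n)$ be a random sequence in $\mathbb C^d$ taking finitely many values. Let $a_1,\dots,a_n$ be independent random rows, independent of $\phi$, such that*
$$\Pr(|a_tv|\le2)\le C_0/\|v\|^2\quad\text{for all }v\ne0.\tag{8}$$
*Put $Y=([a_t\phi_t]_0)_t$. For each integer $J\ge2$ there is a function $S=S(\phi)\in\{0,\dots,J\}^n$ such that*
$$H(Y\mid a)\ge H\big([\phi]_S\mid[\phi]_J\big)+2\mathbb E|S|-O_{d,C_0}(n\log J).$$

*Proof.* Conditioning reduces entropy, so we may condition on $[\phi]_J$ and assume it is constant. Let $p$ be the law of $\phi$. For $s\in\{0,\dots,J\}^n$ define
$$\mathcal B_s(u)=\{u':\|u'_t-u_t\|_\infty\le2^{s_t}\text{ for all }t\},$$
using the maximum norm on $\mathbb R^{2d}$. Let $S(u)$ be the lexicographically first maximizer of $p(\mathcal B_s(u))\,4^{-|s|}$.

Take $u,u'$ in the support of $p$, and let $s$ be the coordinatewise smallest vector with $u'\in\mathcal B_s(u)$. If $s_t\ge1$, then $\|u_t-u'_t\|>2^{s_t-1}$. By (8), the probability over $a$ that $u$ and $u'$ give the same output is at most $C_2^n4^{-|s|}$, where $C_2=\max(1,4C_0)$.

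Let $\pi_a(u)$ be the $p$-mass of the inputs that give the same output as $u$. Summing over $u'$ gives
$$\mathbb E_a\pi_a(u)\le C_2^n\sum_sp(\mathcal B_s(u))4^{-|s|}\le\big(C_2(J+1)\big)^n\,p(\mathcal B_{S(u)}(u))\,4^{-|S(u)|}.$$
Since $H(Y\mid a)=-\mathbb E\log\pi_a(\phi)$, Jensen's inequality yields
$$H(Y\mid a)\ge-\mathbb E\log p(\mathcal B_S(\phi))+2\mathbb E|S|-n\log\big(C_2(J+1)\big).\tag{9}$$

Let $Z=[\phi]_S$, with probability mass function $p_Z$. For a box $z$, let $z^+$ be the union of $z$ and the adjacent dyadic boxes of the same shape. Then $\mathcal B_S(\phi)\subseteq Z^+$. There are $(J+1)^n$ shapes, and for each shape a point lies in $9^{dn}$ of the sets $z^+$. By Jensen's inequality again,
$$\mathbb E\log\frac{p(Z^+)}{p_Z(Z)}\le\log\sum_zp(z^+)\le n\log\big(9^d(J+1)\big).$$
Hence $-\mathbb E\log p(\mathcal B_S(\phi))\ge H(Z)-O(n\log J)$. Substitute this in (9). ∎

Condition (8) clearly holds for a standard Gaussian row $e$. It also holds for $a=(1,e)$. To see this, write $v=(v_0,v')$, so that $av\sim\mathcal{CN}(v_0,\|v'\|^2)$. The case $v'=0$ is immediate. Otherwise there are three cases.

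* If $\|v'\|\ge|v_0|$, the density is $O(\|v\|^{-2})$ everywhere.
* If $|v_0|>\max(\|v'\|,4)$, the density on the disc of radius $2$ is at most $\|v'\|^{-2}\exp(-|v_0|^2/4\|v'\|^2)=O(|v_0|^{-2})$.
* In the remaining case $\|v\|$ is bounded, and (8) is trivial.

### Conventions for the converses

Fix a sequence of deterministic codes of block length $n$ with vanishing error probability. Let $J=\lceil\frac12\log P\rceil$. From now on **all entropies are conditioned on $\Omega$**.

We write $F\lesssim F'$ if $F\le F'+O(n\log J)+o(n)$, where the $O$-constant does not depend on $n$ or $P$. We write $U\to V$ if $H(V\mid U)\lesssim0$. We call $V$ *free* if $H(V)\lesssim0$. Three elementary facts will be used.

**(F1)** Every random sequence in $\{0,\dots,J\}^n$ is free. The power constraint gives $\sum_tH([x_t]_J)=O(n)$, so $[x]_J$ is free.

**(F2)** Suppose the information already given confines $v_t\in\mathbb C^d$ to a ball of radius $\Gamma_t2^s$. Suppose also that $\Gamma_t\ge1$ is a function of $\Omega$ with $\mathbb E\log\Gamma_t=O(1)$. By counting cubes, specifying $[v_t]_{s'}$ costs at most $2d(s-s')^++O(1)$ bits on average. Here $\Gamma_t$ may absorb norms and reciprocals of Gaussian channel coefficients.

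**(F3)** Let $Y_k=([G_{k,t}x_t]_0)_t$. Then $Y_k\to W_k$. Indeed, $y_{k,t}$ is within bounded mean square distance of the cube $Y_{k,t}$. So $I(W_k;y_k\mid Y_k)\le h(y_k\mid Y_k)-h(z_k)=O(n)$, and Fano's inequality applies.

## 6. The converse in Theorem 2

We give the transmitter all the estimates in advance. Write $G_{k,t}=\hat G_{k,t}+\sigma e_{k,t}$ with $\sigma=P^{-\beta/2}$. The standard Gaussian rows $e_{k,t}$ are independent of the messages, the estimates and the whole input sequence.

### 6.1 What each user can determine

We have $G_{k,t}x_t=(1,e_{k,t})\,\phi_{k,t}$, where
$$\phi_{k,t}=(\hat G_{k,t}x_t,\ \sigma x_t)\in\mathbb C^{M+1}.$$
Apply Lemma 3 conditionally on $W_k$ and all estimates. Let $S_k$ be the resulting scale sequence, and put
$$Z_k=[\phi_k]_{S_k},\qquad V_k=\big([G_{k,t}x_t]_{S_{k,t}}\big)_t.$$
By (F1) and (F2), $[\phi_k]_J$ is free. Hence
$$H(Z_k\mid W_k)+2\mathbb E|S_k|\lesssim H(Y_k\mid W_k).$$
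Add $H(W_k)$ to both sides. Using (F3) and $H(Y_k\mid V_k)\le2\mathbb E|S_k|$, we get
$$H(W_k,Z_k)+2\mathbb E|S_k|\lesssim H(Y_k)\le H(V_k)+2\mathbb E|S_k|.$$
Also $Z_k\to V_k$, by (F2). It follows that
$$V_k\to(W_k,Z_k).\tag{10}$$
So user $k$ needs its output only down to scale $S_{k,t}$. From that coarse output it also locates the whole vector $x_t$ to within $O(2^{S_{k,t}+\beta J})$.

### 6.2 Classifying the slots

Put $\delta=\theta/L$ and $\kappa=K^{1/(L-1)}$. Define
$$u_i=\big((i+1)\delta+i\beta\big)J\quad(0\le i\le L-1),\qquad N_{i,t}=\#\{k:S_{k,t}<u_i\}.$$
Then $u_0=\delta J$, $u_{L-1}=J$ and $u_{i-1}+\beta J=u_i-\delta J$. Rounding these scales to integers changes the costs below by $O(n)$.

Slot $t$ has *type $0$* if $N_{0,t}=0$. Otherwise its type is the least $i\ge1$ with $N_{i,t}\le\kappa^i$. Such an $i$ exists because $\kappa^{L-1}=K$. A slot of type $i\ge1$ satisfies
$$N_{i-1,t}\ge\kappa^{i-1},\qquad N_{i,t}\le\kappa^i.\tag{11}$$
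Let $n_i$ be the expected number of slots of type $i$. For some $i$ we have $n_i\ge n/L$.

Let $R$ be the sum rate. We bound $nR$ by successively specifying variables that determine all messages. We first specify the free variables $[x]_J,S_1,\dots,S_K$, and count all later costs by (F2).

### 6.3 Type 0

Specify $[x_t]_{u_0}$ in slots of type $0$, and $[x_t]_0$ in all other slots. This determines every $V_k$ in the sense of $\to$. By (10) it determines every message. Therefore
$$nR\lesssim2J(Mn-M\delta n_0).\tag{12}$$

### 6.4 Type $i\ge1$

Fix a set $\mathcal A$ of users. Call slot $t$ *isolated* if exactly one user $k(t)\in\mathcal A$ has $S_{k(t),t}<u_i$, and this user moreover has $S_{k(t),t}<u_{i-1}$.

*First step.* In each isolated slot, specify $[x_t]_{u_i}$ and then $Y_{k(t),t}$. This costs $2M(J-u_i)+2u_i$ bits. In every other slot specify $[x_t]_0$, which costs $2MJ$ bits. These data determine $V_k$ for every $k\in\mathcal A$. By (10) they also determine $Z_k$ for every $k\in\mathcal A$.

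*Second step.* In an isolated slot, $Z_{k(t)}$ locates $x_t$ to within $O(2^{u_i-\delta J})$. Specify $M-1$ coordinates of $x_t$ at unit resolution, which costs $2(M-1)(u_i-\delta J)$ bits. The last coordinate then follows from $Y_{k(t),t}$ at cost $O(1)$.

We have now determined $[x]_0$, hence every $Y_k$ and every message. An isolated slot has cost $2MJ-2(M-1)\delta J$ bits in total. Thus
$$nR\lesssim2J\big(Mn-(M-1)\delta\,\mathbb E\,\#\{\text{isolated slots}\}\big).$$

Average this inequality over a random set $\mathcal A$ that contains each user independently with probability $p=\kappa^{-i}/2$. By (11), a slot of type $i$ is isolated with probability
$$N_{i-1,t}\,p\,(1-p)^{N_{i,t}-1}\ge\frac1{2\kappa}\,(1-pN_{i,t})\ge\frac1{4\kappa}.$$
Hence
$$nR\lesssim2J\Big(Mn-\frac{(M-1)\delta\,n_i}{4\kappa}\Big).\tag{13}$$

Apply (12) or (13) to a type with $n_i\ge n/L$, and let $n\to\infty$. This gives
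$$C_{\rm sum}(P)\le\Big(M-\frac{(M-1)\theta}{4L^2\kappa}\Big)\log P+O(\log\log P),$$
which is the left-hand inequality in (3). Together with Section 4.2 it gives (4). Theorem 2 is proved. ∎

## 7. Proof of Theorem 3

The following lemma is an entropy counterpart of the rank ratio inequality of [11].

**Lemma 4.** *Let $A_1,A_2,B$ be independent messages, and put $A=(A_1,A_2)$. For $j=1,2$, let the scalar input $x_{j,t}$ be a function of $(A_j,B)$ and the channels before time $t$, with average power at most $P$. Let $Y$ and $Y'$ be the noiseless outputs, rounded to the unit grid, that $x_t=(x_{1,t},x_{2,t})$ produces at two Rayleigh receivers. If $(B,Y')\to A$, then*
$$\tfrac23H(A)\lesssim H(Y\mid B).$$

*Proof.* Put $r=H(Y\mid B)$. For each $t$, apply Lemma 3 with $n=1$ to $x_t$, conditionally on $B$, $Y^{t-1}$ and the past channels. The present and future channels are independent of all these variables. We obtain scales $S_t$ and cubes $Z_t=[x_t]_{S_t}$. Summing over $t$ and using (F1),
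$$\sum_tH(Z_t\mid B,Y^{t-1})+2\mathbb E|S|\lesssim r.\tag{14}$$
In particular, $2\mathbb E|S|\lesssim r$.

By (F2), $H(Y_t\mid Z_t)\le2\mathbb ES_t+O(1)$. The chain rule and (14) then give
$$H(Z,Y\mid B)\le\sum_t\big[H(Z_t\mid B,Y^{t-1})+H(Y_t\mid Z_t)\big]\lesssim r.$$
Therefore $(B,Y)\to Z$.

Write $Z=(Z^{(1)},Z^{(2)})$, where $Z^{(j)}=[x_j]_S$. Since $S$ is free, $(B,A_j)\to Z^{(j)}$. Given $B$, the variable $Z^{(j)}$ is thus determined both by $A_j$ and by $Y$. Hence
$$H(Z^{(j)}\mid B)\lesssim I(A_j;Y\mid B)=r-H(Y\mid A_j,B).$$

Knowing one input and $Y$ gives the other input at unit resolution. So
$$(A_j,B,Y)\to(B,[x]_0)\to(B,Y')\to A,$$
and therefore $H(A_{3-j})\lesssim H(Y\mid A_j,B)$. Adding over $j=1,2$ gives $H(Z\mid B)\lesssim2r-H(A)$.

Finally, by the hypothesis and (F2),
$$H(A)\lesssim H(Y'\mid B)\lesssim H(Z\mid B)+2\mathbb E|S|\lesssim3r-H(A).\qquad∎$$

**The X channel.** Each of two transmitters has an independent message for each of two receivers. Let $A_j$ be the message from transmitter $j$ to receiver 1, and let $B$ be the pair of messages for receiver 2. By (F3), Lemma 4 applies with $Y'=Y_1$ and $Y=Y_2$. It gives
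$$H(B)+\tfrac23H(A)\lesssim H(B,Y_2)\lesssim H(Y_2)\lesssim n\log P.$$
Adding the symmetric inequality yields $\frac53D\le2$, that is, $D\le6/5$. The scheme of [10] achieves $6/5$.

**The interference channel.** Take $A_1=W_1$, $A_2=W_2$ and $B=W_3$. Let $Y'$ and $Y$ be the rounded contributions of transmitters 1 and 2 at receivers 1 and 3, respectively. Given $B$, they are equivalent to $Y_1$ and $Y_3$ up to $O(n)$ bits.

From $(B,Y')$ we determine in turn $W_1$, $[x_2]_0$, $Y_2$ and $W_2$. So Lemma 4 applies, and as above
$$H(W_3)+\tfrac23\big(H(W_1)+H(W_2)\big)\lesssim n\log P.$$
Adding the three cyclic versions yields $\frac73D\le3$, that is, $D\le9/7$. ∎
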